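\documentclass[preprint,1p,times,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\journal{}

\begin{document}
\begin{frontmatter}
\title{Density of periodic and homoclinic solutions for Duffing equation with generic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Poincar\'e's conjecture on the density of periodic solutions for the Duffing equation $\ddot x+x^{2n+1}+\sum_{j=0}^{2n}P_j(t)x^j=0$, when only the external force $P_0$ is allowed to vary. Fix smooth $P_1,\dots,P_{2n}$ and $0\le r\le\infty$. For generic and for almost every $P_0\in C^r(\T)$, the periodic solutions are dense and equidistributed in the phase plane. For generic $P_0$, the transversal homoclinic solutions are dense as well. The same holds for the pendulum with a smooth force of zero mean.
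\end{abstract}
\end{frontmatter}

\section{Introduction}

Consider the Duffing equation
\begin{equation}\label{duf}
\ddot x+x^{2n+1}+\sum_{j=0}^{2n}P_j(t)x^j=0,\qquad n\ge1,\quad t\in\T=\R/\mathbb Z .
\end{equation}
Its Poincar\'e map sends $(x(0),\dot x(0))$ to $(x(1),\dot x(1))$. By a periodic solution we mean one that starts at a periodic point of this map.

In 1892, Poincar\'e \cite[\S36]{Poi} conjectured that periodic solutions are dense among the bounded motions of a Hamiltonian system. For \eqref{duf} it took a long time even to know which motions are bounded. That question goes back to Moser \cite{Mos}, and Morris \cite{Mor} settled the forced cubic oscillator in 1976.

In 1987, Dieckerhoff and Zehnder \cite{DZ} showed that for smooth coefficients every compact set is surrounded by an invariant curve of the Poincar\'e map. They also found infinitely many periodic solutions.

In the 1990s, Yuan \cite{Y98} and Wang and You \cite{WY} obtained the invariant curves for $C^2$ coefficients. In 2017, Yuan \cite{Y17} stated boundedness under much weaker assumptions. In 2026, Lai \cite{Lai} found the sharp regularity thresholds, and his escaping solutions show that the range stated in \cite{Y17} is too wide. Only the $C^2$ theorem is used below.

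Thus the plane is exhausted by invariant discs, and Poincar\'e's question makes sense at every point. The twist theorem does not answer it, since it controls neither the gaps between the invariant curves nor the region of moderate energy.

In 1983, Pugh and Robinson \cite{PR} proved that periodic points are dense for $C^1$ generic symplectic maps of compact manifolds. In 2016, following Irie \cite{I15}, Asaoka and Irie \cite{AI} proved this for $C^\infty$ generic Hamiltonian maps of closed surfaces. See \cite{CPZ,EH} for general area-preserving maps and \cite{I21,Pra} for equidistribution. These theorems perturb the system by arbitrary functions of the phase variables, typically bump functions, and the result is no longer a Duffing equation. A change of $P_0$ cannot be localized in this way: it acts on all solutions at once, and the Poincar\'e map stays real analytic. When only the force is varied, the generic results known to us concern nondegeneracy and multiplicity of periodic solutions; see \cite{MMOW,BOZ}.

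We show that this single function of time is enough. Call a \emph{periodic measure} a finite sum $\sum_i a_i\sum_{z\in O_i}\delta_z$, where $a_i\ge0$ and the $O_i$ are periodic orbits of the Poincar\'e map. The periodic solutions are \emph{equidistributed} if there are periodic measures $\mu_k$ with
\[
\int\psi\,d\mu_k\longrightarrow\int\psi\,dx\,dy\qquad\text{for every continuous $\psi$ with compact support.}
\]
This implies that they are dense. A subset $S$ of a Fr\'echet space is \emph{prevalent} \cite{HSY} if it contains a Borel set all of whose translates have full measure for one compactly supported probability measure. This is the usual meaning of ``almost every'' in infinite dimensions. Prevalent sets are dense.

\begin{theorem}\label{main}
Fix $P_1,\dots,P_{2n}\in C^\infty(\T)$ and $r\in\{0,1,2,\dots,\infty\}$.
\begin{enumerate}
\item[(i)] For $P_0$ in a residual and prevalent subset of $C^r(\T)$, the periodic solutions of \eqref{duf} are equidistributed. In particular, they are dense in the phase plane.
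\item[(ii)] For $P_0$ in a residual subset of $C^r(\T)$, the hyperbolic periodic points and the transversal homoclinic points of the Poincar\'e map are both dense in the phase plane.
\end{enumerate}
\end{theorem}

When the other coefficients are analytic, for instance for $\ddot x+x^3+P_0(t)=0$, the random force can be written down explicitly.

\begin{theorem}\label{gauss}
Let $P_1,\dots,P_{2n}$ be real analytic, let $u_0\in C(\T)$, and let $P_0=u$ with
\begin{equation}\label{series}
u(t)=u_0(t)+\sum_{k\ge1}a_k(\xi_k\cos2\pi kt+\eta_k\sin2\pi kt),\qquad a_k>0,
\end{equation}
where $\xi_k,\eta_k$ are independent standard Gaussian variables. Assume that $\limsup a_k^{1/k}=1$ and that the series converges uniformly almost surely. Then the periodic solutions of \eqref{duf} are almost surely equidistributed.
\end{theorem}

Examples are $a_k=1/k$, which gives a Brownian loop, and $a_k=e^{-\sqrt k}$.

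\begin{theorem}\label{pend}
Let $a\ne0$. Both conclusions of Theorem \ref{main} hold on the phase cylinder for $\ddot x+a\sin x=p(t)$, with $p$ in the space of $C^\infty$ functions on $\T$ of zero mean.
\end{theorem}

\begin{rem}
The proof has two parts. The volume asymptotics of embedded contact homology (ECH) produce a limit of periodic measures that has the same \emph{centre of mass} as the area measure at every time. Then we show that, unless the force is exceptionally smooth, the motion of the centre of mass determines the measure. Low regularity in time is an obstacle to boundedness, but here it helps.

The use of ECH for closing orbits is due to Irie \cite{I15}, and the passage from surface maps to Reeb flows is in \cite{AI}. Differentiating a Weyl law to obtain equidistribution is an idea of Marques, Neves and Song \cite{MNS} and Irie \cite{I21}. The second part, Lemma \ref{approx}, is a deterministic relative of Norris's lemma \cite{Nor} and of Sussmann's theorem on universal inputs \cite{Sus}.
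\end{rem}

\section{Hamiltonian formulation}

Let $M$ be the plane $\R^2$ or the cylinder $(\R/2\pi\mathbb Z)\times\R$, with points $z=(x,y)$. Put $M_R=\{|z|\le R\}$ in the first case and $M_R=\{|y|\le R\}$ in the second. Write $X_h=(h_y,-h_x)$ and $\{\phi,h\}=\phi_xh_y-\phi_yh_x$. We study
\begin{equation}\label{ham}
H_u(t,z)=H_0(t,z)+u(t)F(z),\qquad H_0\in C^\infty(\T\times M),\quad F\in C^\infty(M).
\end{equation}
Here $u$ ranges over a space $\mathcal X$, which is $C^r(\T)$ or its subspace of functions of zero mean. Let $\Psi_u^t$ be the flow from time $0$ to time $t$, and let $\Psi_u=\Psi_u^1$. These maps are $C^\infty$ in $z$ even if $u$ is only continuous. Along solutions,
\begin{equation}\label{L01}
\frac{d\phi}{dt}=L_0\phi+uL_1\phi,\qquad L_0\phi=\partial_t\phi+\{\phi,H_0\},\quad L_1\phi=\{\phi,F\}.
\end{equation}
Let $\mathcal W$ be the countable set of \emph{words} $L_{i_1}\cdots L_{i_k}(L_0F)$, where $k\ge0$ and $i_l\in\{0,1\}$. We make two assumptions.

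\begin{description}
\item[(A1)] For each $u\in\mathcal X$ all solutions exist for all time, and each compact set lies in a bounded, $\Psi_u$-invariant open disc (open annulus, if $M$ is the cylinder).
\item[(A2)] The functions $\phi(0,\cdot)$, $\phi\in\mathcal W$, span a dense subspace of $C^\infty(M)$.
\end{description}

\begin{theorem}\label{gen}
Under (A1) and (A2), conclusions (i) and (ii) of Theorem \ref{main} hold for the maps $\Psi_u$, $u\in\mathcal X$.
\end{theorem}

Equation \eqref{duf} has the form \eqref{ham} with
\[
H_0=\frac{y^2}2+\frac{x^{2n+2}}{2n+2}+\sum_{j=1}^{2n}P_j(t)\frac{x^{j+1}}{j+1},\qquad F=x,\qquad u=P_0 .
\]
For the pendulum take $H_0=y^2/2-a\cos x$ and $F=y$, and let $u$ be the primitive of $p$ with zero mean. Then $\dot x=y+u$ and $\ddot x+a\sin x=p$. So Theorems \ref{main} and \ref{pend} follow from Theorem \ref{gen} and the next lemma.

\begin{lemma}\label{check}
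Both systems satisfy (A1) and (A2).
\end{lemma}

\begin{proof}
For \eqref{duf}, choose $v\in C^2(\T)$ with $\ddot v=\int_0^1P_0\,dt-P_0$. Then $x-v$ solves an equation of the form \eqref{duf} with all coefficients in $C^2(\T)$. By \cite{Y98,WY} (see also \cite[\S2.5]{Lai}), its Poincar\'e map has invariant Jordan curves surrounding any given compact set. For the pendulum with a smooth force of zero mean, there are invariant essential curves arbitrarily far out at both ends of the cylinder \cite{Lev,You}. This gives (A1).

Let $\mathcal P$ be the algebra of polynomials in $x,y$ (for the pendulum, in $\cos x,\sin x,y$) with coefficients in $C^\infty(\T)$. Let $\mathcal M\subset\mathcal P$ be the $C^\infty(\T)$-module generated by $\mathcal W$. It is stable under $L_0$ and $L_1$. By Weierstrass's theorem, (A2) follows if $\mathcal M=\mathcal P$. Put
\[
\mathfrak g=\{h\in\mathcal P:\ \{\phi,h\}\in\mathcal M\ \text{ for all }\phi\in\mathcal M\}.
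\]
This is a $C^\infty(\T)$-module containing $1$ and $F$. It is closed under brackets by the Jacobi identity. It is stable under $L_0$, because $\{\phi,L_0h\}=L_0\{\phi,h\}-\{L_0\phi,h\}$.

For \eqref{duf}, $\mathfrak g$ contains $L_0x=y$ and $L_0y=-\partial_xH_0$. Since $\{h,y\}=h_x$, it contains all $x$-derivatives of the monic polynomial $\partial_xH_0$, whose degree is at least three. Hence $x^2,x^3\in\mathfrak g$, and $x^2y=\frac13L_0x^3\in\mathfrak g$. From $\{x^k,x^2y\}=kx^{k+1}$ we get all powers of $x$. Next,
\[
L_0(x^{k+1}y^b)=(k+1)x^ky^{b+1}+(\text{terms of degree less than $b$ in $y$}),
\]
so $\mathfrak g=\mathcal P$ by induction on $b$. As $y\in\mathcal M$, we obtain $\mathcal M\supset\{y,\mathcal P\}=\mathcal P$.

For the pendulum, $L_0y=-a\sin x$ and $L_1=\partial_x$. So $\sin x$ and $\cos x$ belong to both $\mathcal M$ and $\mathfrak g$. Applying $L_0$ gives $y\cos x,\,y\sin x\in\mathfrak g$. Brackets with these two functions send $f(x)$ to $f'\cos x$ and $f'\sin x$, so $\mathfrak g$ contains all trigonometric polynomials $f(x)$. Suppose it contains all elements of degree at most $b$ in $y$. Applying $L_0$ to $fy^b$ shows that $f'y^{b+1}\in\mathfrak g$. The missing element $y^{b+1}$ is supplied by
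\[
\{y^{b+1}\sin x,\,y\cos x\}=y^{b+1}(1+b\sin^2x).
\]
Thus $\mathfrak g=\mathcal P$. Finally $\mathcal M$ contains $h_y\cos x$ and $h_y\sin x$ for every $h\in\mathcal P$, and $\cos^2x+\sin^2x=1$ gives $\mathcal M=\mathcal P$.
\end{proof}

From now on we assume (A1) and (A2). The letter $q$ always denotes a trigonometric polynomial in $t$ of zero mean.

\section{Approximation Lemma}

Put
\begin{equation}\label{hq}
h_q=\int_0^1q(t)\,F\circ\Psi_u^t\,dt\in C^\infty(M).
\end{equation}
We call $u$ \emph{good} if the functions $h_q$ are dense in $C^\infty(M)$. The next lemma says that a force which is not good must be smooth on some interval, with bounds taken from a fixed countable list.

\begin{lemma}\label{approx}
There are closed intervals $I_j\subset(0,1)$ and constants $C_{j,m}$, depending only on $H_0$ and $F$, such that every $u\in\mathcal X$ which is not good lies in one of the sets
\[
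\mathcal E_j=\{u:\ u|_{I_j}\in C^\infty,\ \ \|u\|_{C^m(I_j)}\le C_{j,m}\ \text{ for all }m\},\qquad j=1,2,\dots
\]
For \eqref{duf} with analytic $P_1,\dots,P_{2n}$ one can take $C_{j,m}=N_j^{m+1}m!$ with integers $N_j$.
\end{lemma}

\begin{proof}
If $u$ is not good, the Hahn--Banach theorem gives a compactly supported distribution $\nu\ne0$ that annihilates every $h_q$. For $\phi\in C^\infty(\T\times M)$ and $t\in[0,1]$ put
\[
\la\phi\ra(t)=\nu\big(\phi(t,\Psi_u^t(\cdot))\big).
\]
This is a $C^1$ function of $t$, and by \eqref{L01}
\begin{equation}\label{mom}
\frac d{dt}\la\phi\ra=\la L_0\phi\ra+u\,\la L_1\phi\ra .
\end{equation}
Since $\int_0^1q\la F\ra\,dt=0$ for all $q$, the function $\la F\ra$ is constant. As $L_1F=0$, it follows that $\la L_0F\ra\equiv0$.

By (A2), some word $\psi$ has $\la\psi\ra\not\equiv0$. A shortest such word is $L_0\phi$ or $L_1\phi$, where $\phi\in\mathcal W$ and $\la\phi\ra\equiv0$. By \eqref{mom}, $\la L_0\phi\ra+u\la L_1\phi\ra\equiv0$. The two functions $\la L_0\phi\ra$ and $\la L_1\phi\ra$ do not both vanish identically, so $\la L_1\phi\ra\not\equiv0$. Hence there are a closed interval $I\subset(0,1)$ with rational ends and an integer $N$ such that, on $I$,
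\begin{equation}\label{solve}
|\la L_1\phi\ra|\ge\frac1N,\qquad u=-\frac{\la L_0\phi\ra}{\la L_1\phi\ra}.
\end{equation}
Since $\nu$ has compact support and finite order, we may enlarge $N$ so that
\[
|\la\psi\ra(t)|\le N\|\psi(t,\cdot)\|_{C^N(M_N)}\qquad\text{for all $\psi$ and all $t\in I$.}
\]

Suppose that for each $\psi\in\mathcal W$ the function $\la\psi\ra$ is $C^m$ on $I$, with norm bounded in terms of $N,\phi,\psi,m$ only. We have just seen this for $m=0$. By \eqref{solve}, $u$ is then $C^m$ on $I$, with norm bounded in terms of $N,\phi,m$. By \eqref{mom}, the supposition holds for $m+1$. There are only countably many triples $(I,N,\phi)$, so the first assertion follows.

In the analytic case, let $Q$ be a closed disc containing the support of $\nu$ in its interior, and let $l$ be the order of $\nu$. By \eqref{solve}, the curve $Z(t)=\Psi_u^t|_Q$ in the Banach space $C^l(Q)^2$ solves, on $I$,
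\[
\dot Z=X_{H_0}(t,Z)-\frac{\nu\big((L_0\phi)(t,Z)\big)}{\nu\big((L_1\phi)(t,Z)\big)}\,X_F(Z).
\]
All functions here are polynomial in $z$ with coefficients analytic in $t$, and $C^l(Q)$ is a Banach algebra. So the right side is analytic in $(t,Z)$ near the curve. Therefore $Z$, and with it $u$, is analytic in the interior of $I$. Cauchy's estimates on a smaller rational interval give the stated bounds.
\end{proof}

\begin{lemma}\label{small}
Let $\mathcal E=\bigcup_j\mathcal E_j$.
\begin{enumerate}
\item[(a)] $\mathcal E$ is meagre in $\mathcal X$.
\item[(b)] There is a rapidly decreasing sequence $a_k>0$ with the following property. For every $u_0\in\mathcal X$, the series \eqref{series}, with $\xi_k,\eta_k$ independent and uniform in $[-1,1]$, lies almost surely outside $\mathcal E$.
\item[(c)] Under the assumptions of Theorem \ref{gauss}, the series \eqref{series} lies almost surely outside $\mathcal E$.
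\end{enumerate}
\end{lemma}

\begin{proof}
If $k|I_j|\ge1$, then $\|\cos2\pi kt\|_{C^m(I_j)}\ge k^m$. Hence, for every $v$ and $m$,
\begin{equation}\label{diam}
\operatorname{diam}\{s:\ v+s\cos2\pi kt\in\mathcal E_j\}\le2C_{j,m}k^{-m}.
\end{equation}

(a) Each $\mathcal E_j$ is closed, by the Arzel\`a--Ascoli theorem. A neighbourhood of $v$ contains $v+k^{-m}\cos2\pi kt$ for some $m$ and all large $k$. By \eqref{diam} with $m+1$ in place of $m$, it is not contained in $\mathcal E_j$.

(b) Choose $k_1<k_2<\cdots$ with $k_m\ge m\max_{j\le m}(C_{j,m+1}+|I_j|^{-1})$. Put $a_{k_m}=k_m^{-m}$, and $a_k=2^{-k}$ for the other $k$. Condition on all variables except $\xi_{k_m}$. By \eqref{diam}, the probability of $\mathcal E_j$ is at most $1/m$ for every $m\ge j$, so it is zero.

(c) With $m=\lfloor k/(eN_j)\rfloor$ we have $C_{j,m}k^{-m}\le N_je^{-m}$. Conditioning as before, the probability of $\mathcal E_j$ is at most $Ce^{-ck}/a_k$ for all large $k$, where $C,c>0$ depend on $j$. This tends to zero along a subsequence.
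\end{proof}

\section{Symplectic capacities}

We first quote the properties of the ECH capacities that we need. A compact domain $Y\subset\R^4$ is \emph{star-shaped} if it contains the origin in its interior and its boundary is smooth and transverse to the rays from the origin. If $Y=\{G\le A\}$ and $A$ is a regular value of $G$, the \emph{action} of a closed orbit $\gamma\subset\partial Y$ of the Hamiltonian $G$ is
\[
\mathcal A(\gamma)=\int_\gamma\lambda=\int_\gamma\tfrac12\,\zeta\cdot\nabla G(\zeta)\,dt,\qquad\lambda=\tfrac12\sum_{i=1}^2(y_i\,dx_i-x_i\,dy_i).
\]

\begin{theorem}[\cite{Hut,CHR,I15}]\label{ech}
To each star-shaped domain $Y$ one can assign numbers $c_k(Y)>0$, $k\ge1$, such that:
\begin{enumerate}
\item[(a)] $c_k(Y)\le c_k(Y')$ if $Y\subset Y'$, and $c_k(\rho Y)=\rho^2c_k(Y)$ for $\rho>0$;
\item[(b)] $c_k(Y)$ is the sum of the actions of finitely many closed orbits on $\partial Y$, with repetitions allowed;
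\item[(c)] $c_k(Y)^2/(4k)\to\operatorname{vol}(Y)$ as $k\to\infty$.
\end{enumerate}
\end{theorem}

By (a), $c_k$ extends continuously to domains whose boundary is the radial graph of a positive continuous function. Property (c) persists for these domains, as one sees by enclosing the boundary between two smooth ones.

Fix a closed disc $D\subset\R^2$ centred at the origin. Let $\mathcal K$ be the space of functions $K(t,z)$ on $\T\times\R^2$ that vanish for $z\notin D$ and have continuous $z$-derivatives of all orders. Convergence in $\mathcal K$ means uniform convergence of each $z$-derivative. Put $\|K\|=\sup(|K|+|z||\nabla_zK|)$.

Let $\Phi_K^t$ be the flow of $\pi|z|^2+K$. It preserves $D$, and $\Phi_K=\Phi_K^1$ fixes every point of $\partial D$. For $f\in\mathcal K$ define
\[
\bar f=\int_0^1f(t,\Phi_K^t(\cdot))\,dt,\qquad
\sigma_T(K,f)=\max_{\#O\le T}\frac1{\#O}\sum_{z\in O}\bar f(z),\qquad\sigma=\sup_{T\ge1}\sigma_T,
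\]
where $O$ runs over the periodic orbits of $\Phi_K$ in $D$. The points of $\partial D$ show that $\sigma_T\ge0$. By compactness, $\sigma_T$ is upper semicontinuous in $(K,f)$. Hence $\sigma$ is a Borel function.

\begin{proposition}\label{weyl}
Let $K,f\in\mathcal K$ and $A\ge4\operatorname{area}(D)$. For almost every $s\in\R$ such that $\|K+sf\|<A/4$,
\begin{equation}\label{ineq}
\int_{\T\times D}f\,dt\,dz\le9A\,\sigma(K+sf,f).
\end{equation}
\end{proposition}

\begin{proof}
Let $[a,b]$ be an interval on which $K_s=K+sf$ satisfies $\|K_s\|<A/4$. Write $\zeta=(z,w)\in\R^2\times\mathbb C$ and $w=\sqrt{E/\pi}\,e^{-2\pi it}$. Choose a smooth function $\beta(E)\in[0,1]$ that vanishes near $0$ and equals $1$ for $E\ge A/4$. Put
\[
G_s=E+\pi|z|^2+\beta(E)K_s(t,z),\qquad Y_s=\{G_s\le A\}.
\]
Over $z\in D$ the boundary $\partial Y_s$ lies in $\{E\ge A/2\}$, where $\beta=1$. On $\partial Y_s$ we have
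\[
\tfrac12\,\zeta\cdot\nabla G_s=A-K_s+\tfrac12\,z\cdot\nabla_zK_s\ge\tfrac34A,
\]
where the left side is a radial derivative. So $\partial Y_s$ is a radial graph, and
\begin{equation}\label{vol}
\operatorname{vol}(Y_s)=\frac{A^2}2-\int_{\T\times D}K_s\,dt\,dz .
\end{equation}
Put $c_k(s)=c_k(Y_s)$. We claim that, for each $k$ and each $T\ge1$ with $T>\frac2A\max_{[a,b]}c_k$,
\begin{equation}\label{claim}
c_k(a)-c_k(b)\le T\int_a^b\sigma_T(K_s,f)\,ds .
\end{equation}

\emph{Step 1: polynomial approximation.} Suppose first that $K$ and $f$ are smooth in $t$. On a large ball, approximate $G_s$ in $C^2$ by polynomials $G_s^i=G^i+sf^i$, with $f^i\to\beta f$. For large $i$, the part $Y_s^i$ of $\{G_s^i\le A\}$ in this ball is star-shaped, and $\frac12\zeta\cdot\nabla G_s^i\ge A/2$ on its boundary. By Theorem \ref{ech}(a), the function $c^i(s)=c_k(Y_s^i)$ is Lipschitz, and $c^i\to c_k$ uniformly.

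Consider the set of triples $(s,\zeta,\tau)$ such that $a<s<b$, $\tau>0$, and $\zeta\in\partial Y_s^i$ has period $\tau$ for the flow of $G_s^i$. It is a real analytic set, hence a countable union of analytic submanifolds \cite{BM}. On each of these the action of the corresponding loop $\gamma$ is smooth. Since $d\lambda(\cdot,\dot\gamma)=dG_s^i$ and $G_s^i=A$ on $\gamma$, its differential is
\begin{equation}\label{var}
d\mathcal A=-\Big(\int_\gamma f^i\,dt\Big)\,ds .
\end{equation}
By Sard's theorem, almost every $s$ is a regular value of the function $s$ on all these submanifolds. Near a regular point, \eqref{var} shows that $\mathcal A=\alpha(s)$ for a smooth function $\alpha$ with $\alpha'=-\int_\gamma f^i\,dt$. Countably many such neighbourhoods cover the regular points.

By Theorem \ref{ech}(b), almost every $s$ therefore lies in one of countably many sets of the form $\{c^i=\alpha_1+\dots+\alpha_N\}$. Two Lipschitz functions have equal derivatives almost everywhere on the set where they agree. Thus, for almost every $s$,
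\begin{equation}\label{der}
-\frac{dc^i}{ds}=\sum_{l=1}^N\int_{\gamma_l}f^i\,dt
\end{equation}
for some closed orbits $\gamma_l\subset\partial Y_s^i$ of total action $c^i(s)$. Their total period is at most $2c^i(s)/A$, which is less than $T$ for large $i$.

\emph{Step 2: passage to the limit.} Fix $s$ and let $i\to\infty$. The vector fields converge in $C^1$ to one that has no zero on $\partial Y_s$. So the periods are bounded below, and $N$ is bounded. Along a subsequence, the $\gamma_l$ converge to closed orbits of $G_s$ of total period at most $T$.

A limit orbit with $z\notin D$ contributes nothing to \eqref{der}. On a limit orbit with $z\in D$, Hamilton's equations give $\dot t=1$ and $\dot z=X_{\pi|z|^2+K_s}$. Its period is thus an integer $m\le T$, and its contribution is at most $m\,\sigma_T(K_s,f)$. Hence
\[
\limsup_{i\to\infty}\Big(-\frac{dc^i}{ds}\Big)\le T\sigma_T(K_s,f)\quad\text{for almost every }s.
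\]
The derivatives \eqref{der} are uniformly bounded, so Fatou's lemma gives \eqref{claim}.

For general $K,f\in\mathcal K$, mollify in $t$. The continuity of $c_k$, the upper semicontinuity of $\sigma_T$ and Fatou's lemma give \eqref{claim} again.

\emph{Step 3: the volume.} All $Y_s$ lie in the ball $\{E+\pi|z|^2\le2A\}$, whose volume is $2A^2$. By Theorem \ref{ech}(a) and (c), $\max c_k<3A\sqrt k$ for large $k$. Take $T=6\sqrt k$ in \eqref{claim} and multiply by $(c_k(a)+c_k(b))/(4k)$. This gives
\[
\frac{c_k(a)^2-c_k(b)^2}{4k}\le9A\int_a^b\sigma(K_s,f)\,ds .
\]
By Theorem \ref{ech}(c) and \eqref{vol}, the left side tends to $(b-a)\int f\,dt\,dz$. Since $[a,b]$ was arbitrary, Lebesgue's differentiation theorem gives \eqref{ineq}.
\end{proof}

\section{Proof of theorems}

Choose a sequence $\psi_1,\psi_2,\ldots\in C_c(M)$ that contains, for each $R$, a uniformly dense set of functions supported in $M_R$. Equidistribution is equivalent to the following condition for every $k$:
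\begin{equation}\label{finite}
\text{some periodic measure $\mu$ satisfies }\ \Big|\int\psi_l\,d\mu-\int\psi_l\,dz\Big|<\frac1k\ \text{ for }1\le l\le k.
\end{equation}
The set of $u$ satisfying \eqref{finite} is a countable union of closed sets, so equidistribution is a Borel condition.

\subsection{Almost every force}

\begin{proposition}\label{as}
Let $u$ be a random series \eqref{series} in which the variables $\xi_k,\eta_k$ are independent and have densities. Assume that it converges in $\mathcal X$ almost surely. Then almost surely either $u$ is not good, or the periodic orbits of $\Psi_u$ are equidistributed.
\end{proposition}

\begin{proof}
\emph{Step 1: cutting off.} Fix an integer $R$. Identify $M_{R+1}$ symplectically with a subset of the interior of a disc $D$. For the cylinder, use the map $(x,y)\mapsto\sqrt{2(y+R+2)}\,(\cos x,-\sin x)$. Let $\chi$ be a smooth function that equals $1$ near $M_R$ and is supported in the interior of $M_{R+1}$.

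Put $V=\operatorname{int}D\setminus M_R$. Choose $f_1,f_2,\ldots\in C_c^\infty(\T\times V)$ whose span is uniformly dense in $C_c(\T\times V)$, scaled so that $\|f_l\|_{C^l}\le2^{-l}$. Let $\theta_l$ be uniform in $[-1,1]$, independent of each other and of $u$. Define
\[
K=\chi\,(H_u-\pi|z|^2)+\sum_l\theta_lf_l\in\mathcal K .
\]
On $M_R$ the Hamiltonians $\pi|z|^2+K$ and $H_u$ have the same vector field.

Let $\mathcal F$ be the linear span of the functions $f_l$ and $q(t)\chi F$. For $f\in\mathcal F$, the line $K+sf$ is obtained by moving finitely many of the variables $\xi_k,\eta_k,\theta_l$ along a line. These variables have a joint density and are independent of the others. By Proposition \ref{weyl} and Fubini's theorem, the event
\[
\|K\|<A/4,\qquad\int f\,dt\,dz>9A\,\sigma(K,f)
\]
has probability zero for each integer $A\ge4\operatorname{area}(D)$. Both sides of the last inequality are continuous in $f$ for the uniform norm, so countably many $f$ suffice to test it. Hence, for almost every $u$, there are $\theta$ and $A$ such that
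\begin{equation}\label{all}
\int_D\bar f\,dz=\int_{\T\times D}f\,dt\,dz\le9A\,\sigma(K,f)\qquad\text{for all }f\in\mathcal F .
\end{equation}
Fix such $u,\theta,A$, and assume that $u$ is good.

\emph{Step 2: a limit of periodic measures.} Let $\mathcal C$ be the weak-$*$ closure of the set of periodic measures of $\Phi_K$ in $D$ that have mass $9A$. It is compact and convex, and \eqref{all} says that
\[
\int_D\bar f\,dz\le\max_{\mu\in\mathcal C}\int\bar f\,d\mu\qquad(f\in\mathcal F).
\]
Given finitely many elements of $\mathcal F$, the separation theorem in Euclidean space provides $\mu\in\mathcal C$ with $\int\bar f\,d\mu=\int_D\bar f\,dz$ for each of them. By compactness, one $\mu\in\mathcal C$ does this for all $f\in\mathcal F$.

Let $\nu$ be the restriction of $\mu-dz$ to $\operatorname{int}D$. Every $\bar f$ vanishes on $\partial D$, so $\int\bar f\,d\nu=0$ for all $f\in\mathcal F$.

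\emph{Step 3: the limit is the area.} By density, $\int\bar f\,d\nu=0$ for $f=v(t)\psi(z)$ with $v\in C(\T)$ and $\psi\in C_c(V)$. Therefore $\int\psi\circ\Phi_K^t\,d\nu=0$ for all $t\in[0,1]$ and all such $\psi$. This means that
\[
\Phi_K^t(\operatorname{supp}\nu)\subset M_R\qquad(0\le t\le1).
\]
So $\Phi_K^t=\Psi_u^t$ on the support of $\nu$, and $\chi=1$ along these orbits. The choice $f=q\chi F$ now gives $\int h_q\,d\nu=0$ for every $q$. Since $u$ is good, $\nu=0$. Thus $\mu$ is the area measure in $\operatorname{int}D$.

\emph{Step 4: removing the cutoff.} For almost every $u$ that is good, Steps 1--3 apply to all integers $R$. Given $k$, use (A1) to choose a bounded invariant open set $\Omega$ containing the supports of $\psi_1,\dots,\psi_k$. Take $R$ so large that $\Psi_u^t(\Omega)\subset M_R$ for $0\le t\le1$. A periodic orbit of $\Phi_K$ that meets $\Omega$ is then a periodic orbit of $\Psi_u$. Approximate $\mu$ by periodic measures of $\Phi_K$ and discard the orbits outside $\Omega$. This gives \eqref{finite}.
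\end{proof}

Together with Lemmas \ref{approx} and \ref{small}(c), this proves Theorem \ref{gauss}. With Lemma \ref{small}(b), it shows that \emph{the set of good $u$ with equidistributed periodic orbits is prevalent in $\mathcal X$}. In particular, this set is dense.

\subsection{Generic forces}

By the variational equation,
\[
\frac{d}{ds}\Big|_{s=0}\Psi_{u+sq}=d\Psi_u\cdot X_{h_q}.
\]
So, for good $u$, a change of force imitates to first order any Hamiltonian perturbation of $\Psi_u$. We apply this to two finite-dimensional quantities $\Theta$.

\begin{description}
\item[(P1)] Let $z_1,\dots,z_N$ lie on distinct periodic orbits, of minimal periods $m_i$. Then $\Theta$ is the list of the $3$-jets of the iterates $\Psi_u^{m_i}$ at the points $z_i$. It takes values in the manifold of $N$-tuples of $3$-jets of area-preserving maps with these base points.
\item[(P2)] Let an unstable and a stable manifold of hyperbolic periodic points be tangent at a nonperiodic point $z$. Write the two local arcs as graphs in fixed coordinates near $z$. Then $\Theta\in\R^2$ consists of the value and the derivative of their difference at $z$.
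\end{description}

In a smooth family of maps through $\Psi_u$ with velocity $d\Psi_u\cdot X_h$, the derivative of $\Theta$ is a continuous linear function of $h\in C^\infty(M)$. For (P2) this is the smooth dependence of invariant manifolds on the map.

This linear function is onto. To see it, use the family $\Psi_u\circ\exp(sX_h)$ with $h$ supported close to the points $z_i$, or to $z$. In (P1), the return map at $z_i$ is composed with $\exp(sX_h)$. In (P2), the unstable arc is unchanged and the stable arc is moved by $\exp(-sX_h)$. In both cases the Taylor polynomial of $h$ at the given points is arbitrary.

A continuous linear surjection onto a finite-dimensional space stays onto when restricted to a dense subspace. Therefore, \emph{if $u$ is good, then $\Theta$ is a submersion at $s=0$ on a suitable finite-dimensional family $u+\sum s_lq_l$.} Recall also that the good $u$ contain a residual set, by Lemma \ref{small}(a).

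\begin{proof}[Proof of Theorem \ref{gen}(i)]
Prevalence has been shown. Fix $k$. Near any given force there is a good $u$ satisfying \eqref{finite}. By (P1), an arbitrarily small change of $u$ keeps the finitely many orbits involved periodic and makes them nondegenerate. They then persist under further perturbation. So \eqref{finite} holds on an open dense set, and we intersect these sets over $k$.
\end{proof}

The next lemma is the Kupka--Smale theorem, with the force as the only parameter. We follow the classical scheme; compare \cite{Rob}.

\begin{lemma}\label{ks}
For $u$ in a residual subset of $\mathcal X$, every periodic point of $\Psi_u$ is hyperbolic or elliptic with irrational rotation number, and no unstable manifold shares an arc with a stable manifold.
\end{lemma}

\begin{proof}
Let $\mathcal G_{m,R}$ be the set of $u$ such that, for all $l\le m$, the fixed points of $\Psi_u^l$ in $M_R$ are nondegenerate. It is open. We prove by induction on $m$ that it is dense for every $R$.

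Start with a good $u\in\bigcap_R\mathcal G_{m-1,R}$. Only finitely many orbits of period less than $m$ meet $M_{R+1}$. By (P1), a small perturbation makes their multipliers differ from all $m$-th roots of unity. This condition is open, so we may again take $u$ good. The points of minimal period $m$ in $M_R$ now form a compact set $Z$, because the other fixed points of $\Psi_u^m$ in $M_R$ are isolated. By (P1) and compactness, there is a finite-dimensional family $u_s$ such that $(s,z)\mapsto\Psi_{u_s}^m(z)-z$ is a submersion near $\{0\}\times Z$. By Sard's theorem, $u_s\in\mathcal G_{m,R}$ for almost every small $s$.

For $u\in\bigcap_{m,R}\mathcal G_{m,R}$ no multiplier is a root of unity. This is the first assertion.

For the second, note that $\mathcal X$ has a countable base. So it suffices to work in an open set of forces on which two given hyperbolic periodic points continue. Parametrize the unstable manifold of the first by $\gamma_u$ and the stable manifold of the second by $\delta_u$, using arc length. For a compact interval $J$ with rational ends and an integer $N$, the set
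\[
\{u:\ \gamma_u(J)\subset\delta_u([-N,N])\}
\]
is relatively closed. If it had an interior point, it would have a good one. Then (P2) would allow us to separate the two local arcs at an interior point of $\gamma_u(J)$, a contradiction. The union of these countably many sets is therefore meagre.
\end{proof}

\begin{lemma}\label{homo}
For $u$ as in Lemma \ref{ks}, every hyperbolic periodic point has a homoclinic point.
\end{lemma}

\begin{proof}
We use the following theorem of Oliveira and Contreras \cite[Theorem 1.2]{OC}, which extends a result of Mather. Let $g$ be an orientation-preserving homeomorphism of a closed connected orientable surface, preserving a finite measure that is positive on open sets. Let $\Gamma$ be an invariant branch of a saddle fixed point. Assume that every fixed point in the closure of $\Gamma$ is a saddle, or is elliptic with derivative a nontrivial rotation. Then either $\Gamma$ is a saddle connection, or it accumulates on both sectors adjacent to it.

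Let $z$ be hyperbolic of period $m$, and put $g=\Psi_u^{2m}$. Use (A1) twice to find invariant sets $\Omega\ni z$ and $\Omega'\supset\overline\Omega$. Adding one point at each end of $\Omega'$ gives a sphere on which $g$ acts. The branches of $z$ stay in $\Omega$, so the theorem applies to them, and none is a connection.

The rest is Oliveira's argument \cite{Oli}. Take continuous coordinates at $z$ in which $g(\xi,\eta)=(\kappa\xi,\eta/\kappa)$, with $\kappa>1$. The branches $\Gamma^u$ and $\Gamma^s$ that start along the positive axes both enter
\[
\Delta=\{0<\xi\le1,\ 0<\eta\le1,\ \xi\eta\le\kappa^{-2}\}.
\]
Suppose that they are disjoint. Then they have first points $z^u$ and $z^s$ in $\Delta$. Since $g^{-1}(z^u)\notin\Delta$, we have $\eta>1/\kappa>\xi$ at $z^u$. In the same way, $\xi>1/\kappa>\eta$ at $z^s$. Follow each branch from $z$ to its first point in $\Delta$, and return to $z$ along a straight segment. The two resulting Jordan curves cross at $z$ and have no other common point. This is impossible on a sphere.
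\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}(ii)]
Fix an open disc $U\subset M$. Let $\mathcal H_U$ be the set of $u$ such that $U$ contains a hyperbolic periodic point having a transversal homoclinic point. This set is open. The homoclinic orbit accumulates on the periodic point, so it also meets $U$. As $M$ has a countable base of discs, it remains to prove that $\mathcal H_U$ is dense.

Near any given force there is a good $u$ with a periodic point $z\in U$. By (P1), a small perturbation makes $z$ either hyperbolic, or elliptic with no resonance of order at most four and with nonzero first Birkhoff coefficient. These conditions are open. So we may assume in addition that $u$ is good and satisfies the conclusions of Lemma \ref{ks}.

If $z$ is elliptic, Moser's twist theorem \cite{Mos} gives two circles around $z$, bounding an annulus in $U$, which are invariant under the return map and have different irrational rotation numbers. By the Poincar\'e--Birkhoff theorem, some iterate has a fixed point in this annulus. All its fixed points there are nondegenerate and interior, and their indices sum to zero. One of them has index $-1$ and is therefore hyperbolic.

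In either case $U$ contains a hyperbolic periodic point. By Lemma \ref{homo}, it has a homoclinic point. If the intersection there is not transversal, (P2) provides arbitrarily close forces with $\Theta=(0,\varepsilon)$ and $\varepsilon\ne0$. These forces lie in $\mathcal H_U$.
\end{proof}

This finishes the proof of Theorem \ref{gen}, and hence of Theorems \ref{main} and \ref{pend}.

\begin{rem}
Nondegenerate periodic orbits and transversal homoclinic orbits persist under uniformly small changes of all the coefficients of \eqref{duf}. Since smooth functions are dense in $C^r(\T)$, the conclusions of Theorem \ref{main} also hold for a residual set of vectors $(P_0,\dots,P_{2n})\in C^r(\T)^{2n+1}$. For $r=0$, this can be combined with \cite[Theorem 4]{Lai}: for generic continuous coefficients all solutions are bounded, and the periodic and the homoclinic solutions are dense.
\end{rem}

\begin{rem}
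Some genericity assumption is needed in (ii), as constant coefficients show. The proof gives no bound on the periods. It does not treat real analytic forces, such as $\cos2\pi t$, for which Lemma \ref{approx} gives no information.
\end{rem}

\end{document}
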